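# A typical fake Brownian motion is continuous, Markov, and remembers its whole past

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *peacock* is a weakly continuous family $\mu=(\mu_t)_{t\ge0}$ of probability measures on $\mathbb R^d$, with finite first moments, that increases in convex order. Let $\mathcal M(\mu)$ be the set of laws of càdlàg martingales with $X_t\sim\mu_t$ for all $t$. Give it the topology of convergence of finite-dimensional distributions. Let $\mathcal M_c(\mu)$ be the subset of laws with continuous paths.

For the *Brownian peacock* $\mu_t=N(0,tI_d)$, the elements of $\mathcal M(\mu)$ other than Wiener measure are called fake Brownian motions. "Markov" refers to the filtration $\mathcal F_t=\sigma(X_r:r\le t)$.

### Known results

Discontinuous Markov fakes were constructed by Madan–Yor [12] and Hamza–Klebaner [6]. Continuous non-Markov fakes were constructed by Albin [1] and Oleszkiewicz [14], and for other diffusions by Hobson [8]. Lowther [10] proved that for $d=1$ the set $\mathcal M_c(\mu)$ contains at most one strong Markov law.

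The best one-dimensional result I know is that of Beiglböck, Lowther, Pammer and Schachermayer [3]: *there exists a continuous Markov fake Brownian motion.* They also indicate an extension to sufficiently regular diffusions. In dimension two, Pammer, Robinson and Schachermayer [15] gave a continuous strong Markov fake.

In discrete time, Nutz, Wang and Zhang [13] constructed *backward deterministic* martingales with any given atomless marginals on $\mathbb R$ that increase in convex order. For such a process the present value determines the whole past. They also proved density in the one-period case; see [5] for further one-period results.

### New results

Call $P\in\mathcal M(\mu)$ *backward deterministic*, and write $P\in\mathcal R(\mu)$, if for all $0\le s<t$ there is a Borel map $F_{s,t}$ with
$$X_s=F_{s,t}(X_t)\qquad P\text{-a.s.}$$
Then $\mathcal F_t=\sigma(X_t)$ up to null sets for every $t$. In particular $P$ is Markov.

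**Theorem 1.** *Assume one of the following.*

*(a) $d=1$, and there is an open set $I\subset\mathbb R$ such that each $\mu_t$, $t>0$, has a density $p(t,\cdot)$ vanishing off $I$, with $p$ continuous on $(0,\infty)\times I$. Moreover, the support of each $\mu_t$, $t>0$, is an interval.*

*(b) $\mu$ is the Brownian peacock in any dimension $d$.*

*Then $\mathcal R(\mu)\cap\mathcal M_c(\mu)$ is a dense $G_\delta$ subset of the nonempty compact metrizable space $\mathcal M(\mu)$. If $d=1$ and $\mu$ is not constant, none of its elements is strong Markov.*

*If the support condition in (a) is dropped, $\mathcal R(\mu)$ is still a dense $G_\delta$.*

This strengthens the theorem of [3] in three ways.

- Existence becomes genericity. Every martingale with the given marginals, with or without jumps, is a limit of continuous Markov martingales with exactly those marginals.
- The Markov property becomes backward determinism. To my knowledge, not even one backward deterministic fake Brownian motion was known.
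- The marginals in (a) need no differentiability, no nondegeneracy and no moments beyond the first.

By (F2) below, it follows that for a bounded continuous path functional, the supremum of its expectation over $\mathcal M_c(\mu)$ does not change if only Markov laws are allowed.

The second theorem shows that Lipschitz continuity is the exact threshold for the quadratic variation of a continuous Markov fake.

**Theorem 2.** *Let $\mu$ be the Brownian peacock on $\mathbb R$.*

*(i) Let $\omega:(0,1]\to(0,\infty)$ be nondecreasing, with $\omega(h)/h\to\infty$ as $h\downarrow0$. Put*
$$D_T=\sup\Big\{\frac{|\langle X\rangle_t-\langle X\rangle_s-(t-s)|}{\omega(t-s)}:\ 0\le s<t\le T,\ t-s\le1\Big\}.$$
*For every $\varepsilon_0>0$ there is $P\in\mathcal R(\mu)\cap\mathcal M_c(\mu)$ with $\sum_{T=1}^\infty2^{-T}E_PD_T\le\varepsilon_0$.*

*(ii) The only Markov law in $\mathcal M_c(\mu)$ with a.s. absolutely continuous $\langle X\rangle$ is Wiener measure.*

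Part (ii) is the classical Gyöngy–Dupire argument, included to show that (i) is sharp.

The third theorem shows that continuity of $p$ in Theorem 1 cannot be replaced by continuity in $L^1$. So the discrete-time existence theorem of [13] for atomless marginals fails in continuous time.

**Theorem 3.** *There is a nonconstant peacock whose marginals all have support $[-1,1]$ and have densities depending continuously on $t$ in $L^1$, such that $\mathcal M(\mu)$ is a single point. This point is continuous and strong Markov, and is not backward deterministic.*

### Method

We label each particle by a discretisation of its past. We then perturb the densities of the labelled populations so that they occupy nearly disjoint thin stripes, while their sum is unchanged and each remains a peacock. Baire's theorem finishes the proof.

Splitting a peacock into mutually singular peacocks is the idea of [3, §6], and the stripes resemble the barcodes of [13]. The combination of fast oscillations with Baire's theorem is borrowed from convex integration, as in [4].

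## 2. Preliminaries

We use four known results.

**(F1)** [10, Theorem 1.3], [11, Lemma 1.4]. For every peacock on $\mathbb R$, the set $\mathcal M(\mu)$ contains a strong Markov law. It can be taken continuous if the support of $\mu_t$ is an interval for every $t>0$.

**(F2)** [2]. Suppose càdlàg martingales $X^n$ converge in finite-dimensional distributions to a continuous martingale, and $(X^n_t)_n$ is uniformly integrable for each $t$. Then they converge weakly in Skorokhod space. For $d>1$, apply this to each coordinate.

**(F3)** [16, Theorem 2.5]. On a compact time interval, let $p(t,\cdot)$ be a weakly continuous family of positive probability densities with finite first moments. Let $m(t,x)$ be an integrable, positive semidefinite matrix field with
$$\partial_tp=\tfrac12\textstyle\sum_{i,l}\partial_i\partial_lm_{il}\tag{1}$$
in the sense of distributions. Then there is a continuous martingale with marginals $p(t,\cdot)$ and $d\langle X\rangle_t=(m/p)(t,X_t)\,dt$.

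**(F4)** [9, §VI.6]. If continuous martingales converge weakly in path space, their quadratic variations converge weakly to that of the limit.

Write $\rho(x,y)=|x-y|\wedge1$. By convex order, the family $(\mu_t)_{t\le T}$ is uniformly integrable. For $0<s<T$ and $0<\varepsilon<1$ define
$$U(s,T,\varepsilon)=\big\{P\in\mathcal M(\mu):\ \text{for each }t\in[s,T]\text{ some Borel }F\text{ has }E_P\,\rho(X_s,F(X_t))<\varepsilon\big\}.$$

**Lemma 4.** *The space $\mathcal M(\mu)$ is compact and metrizable, and positive times suffice to generate its topology. The set $\mathcal M_c(\mu)$ is a $G_\delta$. Each $U(s,T,\varepsilon)$ is open, and $\mathcal R(\mu)$ is the intersection of these sets over rational parameters.*

*Proof.* We first show that
$$E_{P_n}\rho(X_{t_n},X_t)\to0\quad\text{whenever }t_n\to t\text{ and }P_n\in\mathcal M(\mu).\tag{2}$$
By uniform integrability, every limit law of $(X_{t_n\wedge t},X_{t_n\vee t})$ is a martingale coupling of $\mu_t$ with itself. By the strict Jensen inequality for $\sqrt{1+|x|^2}$, such a coupling is diagonal. This gives (2).

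The martingale laws indexed by the positive rationals, with marginals $\mu_t$, form a compact metrizable set. The argument for (2) applies to them too. Hence taking right limits identifies this set with $\mathcal M(\mu)$, and by (2) the identification is a homeomorphism.

Let $\mathcal J(P)=E_P\int_0^\infty e^{-T}\sup_{t\le T}\rho(X_{t-},X_t)\,dT$. Its zero set is $\mathcal M_c(\mu)$, and by (F2) it is continuous at each of its zeros. Thus $\mathcal M_c(\mu)=\bigcap_n\operatorname{int}\{\mathcal J<1/n\}$ is a $G_\delta$.

By Lusin's theorem, $F$ may be taken continuous in the definition of $U$. By (2), the map $(P,t)\mapsto E_P\rho(X_s,F(X_t))$ is then jointly continuous. Compactness of $[s,T]$ shows that $U$ is open.

If $P$ lies in every $U$ with rational parameters, then for rational $0<s\le t$ the variable $X_s$ is a limit in probability of functions of $X_t$. Right-continuity extends this to all $0\le s<t$, so $P\in\mathcal R(\mu)$. The converse is clear. ∎

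As in [10], *strong Markov* means the following. For each bounded Borel $f$ and $u\ge0$, there is a Borel $h$ with $E[f(X_{\tau+u})\mid\mathcal F_\tau]=h(\tau,X_\tau)$ for all finite stopping times $\tau$.

**Lemma 5.** *Let $d=1$ and let $\mu_t$ be atomless for $t>0$. If some $P\in\mathcal R(\mu)\cap\mathcal M_c(\mu)$ is strong Markov, then $\mu$ is constant.*

*Proof.* Fix $0<s<t$. For bounded Borel $f$ there is a Borel $h$ with $E[f(X_t)\mid\mathcal F_\tau]=h(\tau,X_\tau)$ for all stopping times $\tau\le t$. For continuous $f$ this follows by rounding $t-\tau$ up to dyadic numbers. A monotone class argument gives the general case.

Taking $f=\arctan F_{s,t}$ gives $\arctan X_s=h(\tau,X_\tau)$ a.s., for every stopping time $\tau$ with values in $[s,t]$.

Let $X'$ be an independent copy of $X$, and put $\tau=t\wedge\inf\{r\ge s:X_r=X'_r\}$. Conditionally on either path, $\tau$ is a stopping time for the other. So a.s. on the event that the paths meet in $[s,t]$ we have $X_s=X'_s$. Since $\mu_s$ is atomless, this event is null.

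The martingale $X-X'$ therefore keeps its sign on $[s,t]$, so $E|X_t-X_t'|=E|X_s-X_s'|$. Jensen's inequality gives $E|X_t-X'_s|\le E|X_t-X_t'|$. Hence
$$2\int\big(\mu_t(-\infty,x]-\mu_s(-\infty,x]\big)^2dx=2E|X_t-X_s'|-E|X_t-X_t'|-E|X_s-X_s'|\le0.$$
So $\mu_s=\mu_t$. ∎

## 3. Labels and stripes

Throughout Sections 3–5, fix $s,T,\varepsilon$, a law $P\in\mathcal M(\mu)$ and a neighbourhood $V$ of $P$. Put $\delta=\varepsilon/10$, and let $p(t,\cdot)$ be the density of $\mu_t$.

We shall find $Q\in V\cap U(s,T,\varepsilon)$, with continuous paths under (a) or (b). By Lemmas 4 and 5 and Baire's theorem, this proves Theorem 1.

### Labels

Choose $0<t_1<\dots<t_n$, including $s$ and $T$, and $\eta\in(0,\varepsilon/4)$ with the following property. The set $V$ contains every law in $\mathcal M(\mu)$ that can be coupled with $P$ so that $E\rho(X_{t_j},\tilde X_{t_j})<3\eta$ for all $j$. Put
$$t_{n+1}=t_n+1,\qquad J_j=[t_j,t_{j+1}],\qquad J=[t_1,t_{n+1}].$$

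Choose a Borel map $q:\mathbb R^d\to\mathbb R^d$ with finite range such that $L_j=q(X_{t_j})$ satisfies $E_P\rho(X_{t_j},L_j)<\eta$ for all $j\le n$. The *label* during $J_j$ is $L^j=(L_1,\dots,L_j)$.

Let $\Lambda_j$ be the set of $\alpha=(\alpha_1,\dots,\alpha_j)$ with $w_\alpha:=P(L^j=\alpha)>0$. The *children* of $\alpha\in\Lambda_j$ are its extensions in $\Lambda_{j+1}$. A family indexed by $\alpha\in\Lambda_j$ and $t\in J_j$, for $1\le j\le n$, is *consistent* if for $j<n$ its value at $(\alpha,t_{j+1})$ is the sum of the values of the children of $\alpha$ at $t_{j+1}$.

**Lemma 6.** *Suppose there are densities $\tilde p^\alpha(t,\cdot)\ge0$, for $\alpha\in\Lambda_j$ and $t\in J_j$, such that:*

- *(S1) $\int\tilde p^\alpha(t,x)\,dx=w_\alpha$ and $\sum_{\alpha\in\Lambda_j}\tilde p^\alpha=p$;*
- *(S2) the family is consistent;*
- *(S3) $\tilde p^\alpha(t,\cdot)/w_\alpha$, $t\in J_j$, are the marginals of a càdlàg martingale $X^\alpha$;*
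- *(S4) $\sum_{\alpha\in\Lambda_j}\int\rho(x,\alpha_j)\,\tilde p^\alpha(t_j,x)\,dx<2\eta$;*
- *(S5) $\int\max_{\alpha\in\Lambda_j}\tilde p^\alpha(t,x)\,dx>1-5\delta$ for all $t\in J_j$.*

*Then $V\cap U(s,T,\varepsilon)$ contains a law $Q$. It can be taken continuous if all $X^\alpha$ are continuous and $\mathcal M_c(\mu)\ne\emptyset$.*

*Proof.* We construct a process $\tilde X$ with labels $\tilde L^j$. On $[0,t_1]$, run a reference martingale with marginals $\mu_t$. Take it continuous if possible, and take Brownian motion in case (b).

Suppose that at time $t_j$ the label is $\alpha\in\Lambda_{j-1}$ and the position is $x$. Choose a child $\beta$ with probability $\tilde p^\beta(t_j,x)/\tilde p^\alpha(t_j,x)$. For $j=1$, use the empty label, with density $p$. On $J_j$, run $X^\beta$ conditioned to start at $x$, conditionally independently of the past. After $t_{n+1}$, use the reference martingale in the same way.

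By induction, $(\tilde X_t,\tilde L^j)$ has joint density $\tilde p^\alpha(t,x)$ for $t\in J_j$. So $\tilde X$ is a martingale with marginals $\mu_t$. Let $Q$ be its law.

Since $\tilde L^n$ and $L^n$ have the same law, we can couple them to be equal. Then (S4) gives $Q\in V$.

Let $s=t_i$ and $t\in[s,T]$, and choose $j\ge i$ with $t\in J_j$. Let $F(x)$ be the $i$-th entry of a label in $\Lambda_j$ that maximises $\tilde p^\alpha(t,x)$. By (S5), $F(\tilde X_t)=\tilde L_i$ with probability greater than $1-5\delta$. Hence $E\rho(\tilde X_s,F(\tilde X_t))<2\eta+5\delta<\varepsilon$. ∎

### Stripes

Order the range of $q$, and order each $\Lambda_j$ lexicographically. Fix a smooth $1$-periodic function $\kappa\ge0$ of mean one, supported within distance $\delta/(2|\Lambda_n|)$ of $\mathbb Z$.

Let $r=(r^\alpha)_{\alpha\in\Lambda_j}$ be a nonnegative vector with sum $\bar r>0$. Cut $[0,1]$ into consecutive intervals $A^\alpha(r)$ of lengths $r^\alpha/\bar r$, and set
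$$S^\alpha(r,y)=\bar r\int_{A^\alpha(r)}\kappa(v-y)\,dv .$$
These functions are smooth, nonnegative and $1$-periodic in $y$. They satisfy
$$\sum_\alpha S^\alpha=\bar r,\qquad\int_0^1S^\alpha\,dy=r^\alpha,\qquad\int_0^1\max_\alpha S^\alpha\,dy\ge(1-\delta)\bar r.\tag{3}$$
For the inequality, note that $\max_\alpha S^\alpha=\bar r$ unless $y$ is within $\delta/(2|\Lambda_n|)$ of a cut point modulo $1$.

The children of a label occupy adjacent intervals. Therefore $S$ maps consistent families to consistent families.

**Lemma 7.** *Let $\Theta$ be a compact interval and $A\subset\mathbb R^d$ a bounded Borel set. Let $H(\theta,x,y)$ be bounded, Borel in $x$, continuous in $(\theta,y)$ and $1$-periodic in $y$. Then, as $N\to\infty$,*
$$\int_{A\cap\{x_1\le z\}}\Big(H(\theta,x,Nx_1)-\int_0^1H(\theta,x,y)\,dy\Big)dx\to0$$
*uniformly in $\theta\in\Theta$ and $z\in\mathbb R$.*

*Proof.* Approximate $H$ in $L^1(A;C(\Theta\times\mathbb R/\mathbb Z))$ by finite sums of terms $f(x)g(\theta)e^{2\pi ily}$. For fixed $z$, apply the Riemann–Lebesgue lemma. The integrals are uniformly Lipschitz in $z$ and $A$ is bounded, which gives uniformity in $z$. ∎

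## 4. Proof of Theorem 1 in case (a)

The support condition is used only when (F1) is applied at the end. Statements about densities and second derivatives hold for each $t$ and almost every $x$.

For $\alpha\in\Lambda_j$ and $t\in J_j$, let $p^\alpha(t,\cdot)$ be the density of
$$(1-\eta)\,P(X_t\in\cdot\,,\,L^j=\alpha)+\eta w_\alpha\mu_t .$$
These densities satisfy (S1), (S2) and (S4), and their first moments do not depend on $t\in J_j$.

Let $c^\alpha(t,x)=\int(z-x)^+p^\alpha(t,z)\,dz$ be the call function, and let $c$ be that of $\mu$. Put $b=\eta\min_\alpha w_\alpha$. Write $\Delta$ for an increment in time at fixed $x$. By Jensen's inequality, on $J_j$,
$$b\,p\le p^\alpha\le p,\qquad b\,\Delta c\le\Delta c^\alpha\le\Delta c.\tag{4}$$

We make the following choices.

- By Dini's theorem, choose a compact $K\subset I$ with $\min_{t\in J}\mu_t(K)>1-\delta$.
- Choose $R\in(0,1]$ with $K''=K+[-2R,2R]\subset I$, and put $K'=K+(-R,R)$.
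- Choose $a>0$ with $5a\operatorname{Leb}(K)<\delta$, and an upper bound $B\ge a$ for $p$ on $J\times K''$.
- Choose a smooth $\chi(t,x)\in[0,1]$ with compact support in $\{t>0,\ x\in K',\ p>a\}$, equal to $1$ on $(J\times K)\cap\{p\ge2a\}$.

Let $\gamma\in(0,a/2)$; it will be fixed in Step 3. Choose a partition $(u_k)$ of $J$, containing all $t_j$, so fine that for $t\in[u_k,u_{k+1}]$ and $x\in K''$,
$$|p(t,x)-p(u_k,x)|\le\gamma,\qquad g_k(x):=c(u_{k+1},x)-c(u_k,x)\le\gamma R^2.\tag{5}$$
Put $\chi_k=\chi(u_k,\cdot)$ and $E_k=\{x\in K':p(u_k,x)>a\}$.

For $t\in[u_k,u_{k+1}]\subset J_j$, $\alpha\in\Lambda_j$ and $\theta\in[0,1]$, put
$$\lambda_k(t,x)=\frac{c(t,x)-c(u_k,x)}{g_k(x)},\qquad r_k^\alpha(\theta,x)=(1-\theta)p^\alpha(u_k,x)+\theta p^\alpha(u_{k+1},x),$$
with $\lambda_k=0$ where $g_k=0$. We use $\lambda_k\in[0,1]$ as a clock in place of $t$. This is why no differentiability in time is needed.

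### Step 1: interpolation

Fix $k,t,\alpha$. Write $g=g_k$, $\lambda=\lambda_k(t,\cdot)$, and
$$f=c(t,\cdot)-c(u_k,\cdot),\quad e=c^\alpha(t,\cdot)-c^\alpha(u_k,\cdot),\quad h=c^\alpha(u_{k+1},\cdot)-c^\alpha(u_k,\cdot).$$
All three functions lie between $0$ and $g$. Define
$$\hat c^\alpha(t,\cdot)=c^\alpha(t,\cdot)+\chi_k(\lambda h-e)=c^\alpha(u_k,\cdot)+(1-\chi_k)e+\chi_k\lambda h .$$
Then $\hat c^\alpha=c^\alpha$ at the partition times, and $\sum_\alpha\hat c^\alpha=c$. By (4), $\Delta\hat c^\alpha\ge b\,\Delta c$.

We claim that $\hat c^\alpha-c^\alpha$ is $C^{1,1}$ in $x$, and that
$$\partial_x^2\hat c^\alpha=(1-\chi_k)p^\alpha+\chi_k\,r_k^\alpha(\lambda_k,x)+O(\sqrt\gamma)\,1_{E_k},\tag{6}$$
with a constant depending only on $B$ and $\chi$.

We use Glaeser's inequality. Suppose $0\le v\le g$ and $|v''|\le C$ on $K''$, where $C\ge\gamma$. For $x\in K'$ and $0<\ell\le R$,
$$0\le v(x\pm\ell)\le g(x)\pm\ell v'(x)+C\ell^2/2.$$
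Take $\ell=\sqrt{g(x)/C}$, which is at most $R$ by (5), or let $\ell\to0$ if $g(x)=0$. This gives $|v'|\le2\sqrt{Cg}$. So on $K'$,
$$|f'|,|g'|\le2\sqrt{\gamma g},\qquad|e'|,|h'|\le2\sqrt{Bg}.$$

On $K'\cap\{g>0\}$ we have $g\lambda'=f'-\lambda g'$ and $g\lambda''=f''-\lambda g''-2\lambda'g'$. Therefore $|\lambda'|\le4\sqrt{\gamma/g}$ and $|\lambda''|\le18\gamma/g$. Since $h\le g$ and $\gamma\le B$,
$$|(\lambda h)'|\le6\sqrt{Bg},\qquad|(\lambda h)''-\lambda h''|\le34\sqrt{B\gamma}.\tag{7}$$

Near a zero $x_0\in K'$ of $g$ we have $0\le\lambda h\le g=O(|x-x_0|^2)$, so $(\lambda h)'(x_0)=0$. By (7), $(\lambda h)'$ is continuous on $K'$ and uniformly Lipschitz on the components of $K'\cap\{g>0\}$. It is therefore locally Lipschitz on $K'$.

Both $(\lambda h)''$ and $h''$ vanish a.e. on $\{g=0\}$, so (7) holds a.e. on $K'$. Finally, $\lambda h-e$ and its first derivative are $O(\sqrt\gamma)$. The product rule now gives (6).

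### Step 2: oscillation

Partition $K$ into finitely many Borel sets of small diameter, on each of which every $g_k$ is either identically zero or everywhere positive. Choose compact subsets $K_i$ of these sets whose union $K_*$ still satisfies $\mu_t(K_*)>1-\delta$ for all $t\in J$. This is possible because $p\le B$.

If the diameters are small enough, there are functions $\zeta_i\in C_c^\infty(K')$, equal to $1$ near $K_i$, with two properties:

- every $g_k$ that is positive on $K_i$ is positive on $\operatorname{supp}\zeta_i$;
- every $p(u_k,\cdot)$ oscillates by less than $a$ on $\operatorname{supp}\zeta_i$.

Let $\phi:[0,\infty)\to[0,1-\delta]$ be smooth, equal to $0$ on $[0,3a]$ and to $1-\delta$ on $[4a,\infty)$. Put
$$G^\alpha(r,y)=\phi(\bar r)\big(S^\alpha(r,y)-r^\alpha\big),$$
with $G^\alpha(0,y)=0$. This function is smooth and has mean zero in $y$. Define
$$\Psi^\alpha_{k,i}(\theta,x)=\int_{K_i}(x-z)^+\,G^\alpha(r_k(\theta,z),Nz)\,dz,$$
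$$\psi^\alpha(t,x)=\sum_i\zeta_i(x)\,\Psi^\alpha_{k,i}(\lambda_k(t,x),x),\qquad t\in[u_k,u_{k+1}].$$
By Lemma 7, $\Psi^\alpha_{k,i}$, $\partial_x\Psi^\alpha_{k,i}$ and their first two $\theta$-derivatives tend to $0$ uniformly on $[0,1]\times K'$ as $N\to\infty$.

For each pair $(k,i)$ there are two cases.

1. Suppose $g_k=0$ on $K_i$. Then $h''=0$ a.e. on $K_i$ for every $\alpha$, that is, $p^\alpha(u_k,\cdot)=p^\alpha(u_{k+1},\cdot)$ there. So $\Psi^\alpha_{k,i}$ does not depend on $\theta$.
2. Otherwise $g_k$ is bounded away from zero on $\operatorname{supp}\zeta_i$. There $\lambda_k$ runs from $0$ to $1$, its first two $x$-derivatives are bounded uniformly in $t$, and $\Delta\lambda_k\le C\Delta c$. These bounds do not depend on $N$.

In both cases the $i$-th term of $\psi^\alpha$ equals $\zeta_i\Psi^\alpha_{k,i}(0,\cdot)$ at $u_k$ and $\zeta_i\Psi^\alpha_{k,i}(1,\cdot)$ at $u_{k+1}$. Hence $\psi^\alpha$ is well defined on $J_j$, and the family $(\psi^\alpha)$ is consistent. By (3), $\sum_\alpha\psi^\alpha=0$.

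If $\Psi^\alpha_{k,i}\not\equiv0$, then $\bar r_k>3a$ at some point of $[0,1]\times K_i$. By (5), $p(u_k,\cdot)>2a$ at that point of $K_i$, so $\operatorname{supp}\zeta_i\subset E_k$.

The function $\psi^\alpha(t,\cdot)$ is $C^{1,1}$ with compact support. The integrand in $\Psi^\alpha_{k,i}$ has bounded $\theta$-derivatives, so Leibniz's rule applies a.e. Using the two cases above, we get, uniformly as $N\to\infty$,
$$|\Delta\psi^\alpha|\le o(1)\,\Delta c,\qquad\partial_x^2\psi^\alpha=1_{K_*}\,G^\alpha(r_k(\lambda_k,x),Nx)+o(1)\,1_{E_k}.\tag{8}$$

### Step 3: verification

Put $\tilde c^\alpha=\hat c^\alpha+\psi^\alpha$ and $\tilde p^\alpha=\partial_x^2\tilde c^\alpha$. Write $r=r_k(\lambda_k(t,x),x)$. By (5) and the choice of $\chi$,
$$1_{K_*}\phi(\bar r)\le(1-\delta)\chi_k.$$
On $E_k$, both $p^\alpha$ and $r^\alpha$ are at least $ba/2$. So (6) and (8) give
$$\tilde p^\alpha\ge1_{K_*}\phi(\bar r)S^\alpha(r,Nx)+\delta ba/2-O(\sqrt\gamma)-o(1)\qquad\text{on }E_k.$$
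Fix $\gamma$ so that the $O(\sqrt\gamma)$ term is below $\delta ba/4$. Then for large $N$,
$$\tilde p^\alpha>1_{K_*}\phi(\bar r)S^\alpha(r,Nx)\ \text{ on }E_k,\qquad\tilde p^\alpha=p^\alpha\ \text{ off }E_k.\tag{9}$$

The difference $\tilde c^\alpha-c^\alpha$ is $C^{1,1}$ with compact support in $x$. Hence $\tilde c^\alpha$ is the call function of $\tilde p^\alpha\ge0$, which has the same mass and first moment as $p^\alpha$. The perturbations are consistent and sum to zero, so (S1) and (S2) hold.

For large $N$ we have $\Delta\tilde c^\alpha\ge(b-o(1))\Delta c\ge0$. These increments sum to $\Delta c$, so $\tilde c^\alpha$ is continuous in $t$. Thus $\tilde p^\alpha/w_\alpha$ is a peacock on $J_j$. By (9) and (S1), it has the same support as $\mu_t$ at each time. So (F1) gives (S3), with continuous $X^\alpha$ if these supports are intervals.

At $t_j$ we have $\tilde c^\alpha-c^\alpha=\psi^\alpha\to0$. So $\tilde p^\alpha(t_j,\cdot)\to p^\alpha(t_j,\cdot)$ weakly as measures, and (S4) holds for large $N$.

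For (S5), note that $\phi(\bar r)\bar r\ge(1-\delta)(\bar r-4a)$, and that $\bar r\ge p(t,x)-a$ on $K$. By (9), Lemma 7 with $\theta=t$, and (3), we have uniformly in $t$
$$\int\max_\alpha\tilde p^\alpha\,dx\ge(1-\delta)\int_{K_*}\phi(\bar r)\bar r\,dx-o(1)\ge(1-\delta)^2(1-2\delta)-o(1).$$
This exceeds $1-5\delta$ for large $N$. Lemma 6 completes the proof in case (a), with or without the support condition. ∎

## 5. Proof of Theorem 1 in case (b)

For $C\ge1$, let $\mathcal A_C$ be the set of laws in $\mathcal M_c(\mu)$ with $d\langle X\rangle_t\le CI_d\,dt$. For use in Theorem 2, we also prove:
$$\text{if }P\in\mathcal A_C,\text{ then }Q\text{ can be chosen in }\mathcal A_{4C/\delta}.\tag{10}$$
The constant in (10) does not depend on $V$.

**Smoothing.** Let $X\sim P$, and let $W$ be an independent Brownian motion. Put $Z=\sqrt{1-\sigma^2}\,X$ and $Y=Z+\sigma W$. Take $\sigma>0$ so small that $E\rho(Y_{t_j},L_j)<2\eta$ for all $j$. The martingale $Y$ has Brownian marginals.

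For $\alpha\in\Lambda_j$ and all $t\in J$, let $p^\alpha(t,\cdot)$ be the density of the law of $Y_t$ restricted to $\{L^j=\alpha\}$. It is a Gaussian convolution, and $X$ is continuous in probability. So $p^\alpha$ is positive and continuous on $J\times\mathbb R^d$. These densities satisfy (S1), (S2) and (S4).

Define a positive semidefinite matrix measure on $J_j\times\mathbb R^d$ by
$$M^\alpha(D)=E\Big[1_{\{L^j=\alpha\}}\int_{J_j}\int_0^12(1-v)\,1_D\big(t,\,Z_{t-}+v(Z_t-Z_{t-})+\sigma W_t\big)\,dv\,d[Z]_t\Big].$$
The function $E\operatorname{tr}[Z]_t$ is linear in $t$. Also, $W_t$ has a density and is independent of $X$. Integrating out $W$ first therefore shows that $M^\alpha$ is finite and absolutely continuous.

Let $m^\alpha$ be the density of $M^\alpha$ plus $\sigma^2p^\alpha I_d$. Apply Itô's formula to $Y$, writing the jump terms by Taylor's formula with integral remainder. This shows that $(p^\alpha,m^\alpha)$ solves (1) on $J_j$. If $P\in\mathcal A_C$, then $m^\alpha\le Cp^\alpha I_d$.

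**Oscillation.** Choose a ball $K$ with $\mu_t(K)>1-\delta$ for $t\in J$. Choose $\chi\in C_c^\infty(\mathbb R^d;[0,1])$ equal to $1$ on $K$, and put $K'=\operatorname{supp}\chi$.

For $\beta\in\Lambda_n$, choose smooth positive functions $r^\beta(t,x)$ with
$$(1-2\delta)p^\beta\le r^\beta\le(1-\delta)p^\beta\quad\text{on }J\times K'.$$
Define $r^\alpha$ for shorter labels by summing over their extensions in $\Lambda_n$. The same bounds then hold for all labels.

Let $\Sigma^\alpha(r,y)$ be the periodic solution of $\partial_y^2\Sigma^\alpha=S^\alpha-r^\alpha$ with mean zero in $y$. On $J_j$, with $r=(r^\alpha(t,x))_{\alpha\in\Lambda_j}$, set
$$\psi^\alpha=N^{-2}\chi(x)\,\Sigma^\alpha(r,Nx_1),\qquad\tilde p^\alpha=p^\alpha+\partial_1^2\psi^\alpha,\qquad\tilde m^\alpha=m^\alpha+2\,\partial_t\psi^\alpha\,e_1e_1^{\top}.$$
The pair $(\tilde p^\alpha,\tilde m^\alpha)$ solves (1). The $\psi^\alpha$ are consistent, have compact support and sum to zero. So (S1) and (S2) hold.

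We have $\partial_1^2\psi^\alpha=\chi(S^\alpha-r^\alpha)+O(1/N)$ and $\partial_t\psi^\alpha=O(1/N)$, with errors supported in $K'$. On $J_j\times K'$, the function $p^\alpha$ is bounded away from zero and $m^\alpha\ge\sigma^2p^\alpha I_d$. Hence for large $N$,
$$\tilde p^\alpha\ge\tfrac\delta2p^\alpha+\chi S^\alpha(r,Nx_1),\qquad0\le\tilde m^\alpha\le2m^\alpha.$$
Now (F3) gives (S3) with continuous martingales. If $P\in\mathcal A_C$, then $\tilde m^\alpha/\tilde p^\alpha\le(4C/\delta)I_d$, which gives (10).

Since $\psi^\alpha\to0$, we have $\tilde p^\alpha(t_j,\cdot)\to p^\alpha(t_j,\cdot)$ weakly. So (S4) holds for large $N$. Finally, Lemma 7 and (3) give, uniformly in $t$,
$$\int\max_\alpha\tilde p^\alpha\,dx\ge(1-\delta)\int_K\bar r\,dx-o(1)\ge(1-\delta)^2(1-2\delta)-o(1).$$
This gives (S5) for large $N$, and Lemma 6 applies. ∎

## 6. Proof of Theorem 2

**(i)** Put $\Phi(P)=\sum_T2^{-T}E_PD_T$. Each $D_T$ is a supremum of continuous functionals of the path $\langle X\rangle$. By (F2) and (F4), $\Phi$ is lower semicontinuous on $\mathcal M_c(\mu)$.

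Suppose $\langle X\rangle$ is $C$-Lipschitz. The pairs with $t-s\le h$ then contribute at most $C\sup_{h'\le h}h'/\omega(h')$ to $D_T$, and this tends to $0$ with $h$. The remaining pairs give a continuous functional. So on such paths $D_T$ is continuous, and bounded uniformly in $T$. Hence $\Phi$ is continuous on each $\mathcal A_C$.

Let $\mathcal K_0=\{P\in\bigcup_C\mathcal A_C:\Phi(P)<\varepsilon_0\}$. This set contains Wiener measure. Let $\mathcal K$ be its closure in $\mathcal M_c(\mu)$. By Lemma 4, $\mathcal K$ is a Polish space. By lower semicontinuity, $\Phi\le\varepsilon_0$ on $\mathcal K$.

Fix $U=U(s,T,\varepsilon)$ and $P\in\mathcal K_0\cap\mathcal A_C$. By (10), $P$ is a limit of laws in $U\cap\mathcal A_{4C/\delta}$. Since $\Phi$ is continuous on $\mathcal A_{4C/\delta}$, these laws eventually lie in $\mathcal K_0$. So $U\cap\mathcal K$ is open and dense in $\mathcal K$. By Baire's theorem, $\mathcal K$ meets $\mathcal R(\mu)$.

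**(ii)** Write $\langle X\rangle_t=\int_0^t\xi_r\,dr$ with $\xi$ adapted. Since $E\langle X\rangle_t=t$, Lebesgue's differentiation theorem applies to the map $r\mapsto\xi_r\in L^1(P)$. For a.e. $t$ it gives
$$\xi_t=\lim_{h\downarrow0}h^{-1}E[(X_{t+h}-X_t)^2\mid\mathcal F_t]\quad\text{in }L^1.$$
By the Markov property, $\xi_t$ is a.s. a function of $X_t$.

Let $f''\in C_c(\mathbb R)$. Itô's formula, applied to $X$ and to Brownian motion, gives
$$\int_0^tE[f''(X_r)\xi_r]\,dr=2E[f(X_t)-f(0)]=\int_0^tE[f''(X_r)]\,dr.$$
Using a countable dense family of functions $f''$, we obtain $\xi_t=E[\xi_t\mid X_t]=1$ for a.e. $t$. By Lévy's theorem, $X$ is a Brownian motion. ∎

## 7. Proof of Theorem 3

Call a peacock *rigid* if $\mathcal M(\mu)$ is a single point. Lowther [10] showed that rigid peacocks are weakly dense. We need approximation in the total variation norm $\|\cdot\|$. For this we use the interpolation from Hobson's version of the Azéma–Yor embedding [7], which also appears in [10, §3].

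Let $\mathcal C$ be the set of peacocks on $[-1,1]$ that are constant for $t\ge1$ and have densities depending continuously on $t$ in $L^1$. It is complete for the metric $\sup_t\|\mu_t-\mu_t'\|$.

**Step 1: approximation.** Let $\mu\in\mathcal C$, and take a fine grid in $[0,1]$. Let $\nu_0,\nu_1$ be the marginals at two consecutive grid times, with call functions $c_0\le c_1$. Let $\ell_y$ be the tangent to $c_1$ at $y$. For $z\in[-1,1]$ put
$$c^z=\max\Big(c_0,\ \sup_{y\le z}\ell_y\Big).$$
This is the call function of a probability measure $\nu^z$ on $[-1,1]$. It increases continuously from $c_0$ to $c_1$. Running through these measures on each grid interval defines a peacock $\hat\mu$, which may have atoms.

Let $b=b(z)$ be the largest $x\in[z,1]$ with $\ell_z(x)\ge c_0(x)$. Then $c^z$ equals $c_1$ on $(-\infty,z]$, equals $\ell_z$ on $[z,b]$, and equals $c_0$ on $[b,\infty)$. Hence
$$\|\nu^z-\nu_1\|\le2\nu_1[z,b]+2\|\nu_1-\nu_0\|,\qquad\int_z^b(b-y)\,\nu_1(dy)=c_1(b)-c_0(b)\le2\|\nu_1-\nu_0\|.$$
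The second bound gives $\nu_1[z,b]\le2\|\nu_1-\nu_0\|/h+\nu_1[b-h,b]$ for every $h>0$. The densities of $\mu$ form a compact subset of $L^1$, so they are uniformly integrable. Therefore $\sup_t\|\hat\mu_t-\mu_t\|\to0$ as the mesh tends to zero.

**Step 2: $\hat\mu$ is rigid.** Let $(Y_z)$ be a martingale, in any filtration, with marginals $\nu^z$. Let $A$ be an event known at time $z_0$. For $z\ge z_0$ put $v_z(x)=E[(Y_z-x)^+;A]$.

The increments of $v_z$ in $z$ lie between $0$ and those of $c^z$. So $v_z=v_1$ on $(-\infty,z]$, and $v_z=v_{z_0}$ on $[b(z),\infty)$. The function $v_1$ is $C^1$, and $\nu^z$ has no mass in $[z,b(z))$. Hence $v_z$ is affine on $[z,b(z)]$, with slope $v_1'(z)$. Therefore
$$v_1(z)+(b(z)-z)\,v_1'(z)=v_{z_0}(b(z))\ \text{ on }[z_0,1],\qquad v_1=v_{z_0}\ \text{ on }(-\infty,z_0].$$
The difference $w$ of two $C^1$ solutions satisfies $ww'\le0$ and $w(z_0)=0$, so it vanishes.

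Thus the measure $P(Y_{z_0}\in\cdot\,,A)$ determines $P(Y_z\in\cdot\,,A)$ for all $z\ge z_0$. By induction, all finite-dimensional distributions of a martingale with marginals $\hat\mu$ are determined.

**Step 3: category.** Fix a metric for weak convergence of laws on $[-1,1]^{\mathbb Q_+}$, and let $\operatorname{diam}\mathcal M(\mu)$ be the corresponding diameter. Limits of martingale laws on this space are martingale laws. So the diameter is upper semicontinuous under weak convergence of the marginals. In particular,
$$V_n=\{\mu\in\mathcal C:\operatorname{diam}\mathcal M(\mu)<1/n\}$$
is open.

To see that $V_n$ is dense, let $\mathsf T_h\nu$ be the law of $(1-h)Y+h\xi$, where $Y\sim\nu$ and $\xi$ is independent and uniform on $[-1,1]$. Then $\mathsf T_h\hat\mu\in\mathcal C$. By Step 2 and upper semicontinuity, it lies in $V_n$ for small $h$. Moreover,
$$\|\mathsf T_h\hat\mu_t-\mu_t\|\le\|\hat\mu_t-\mu_t\|+\|\mathsf T_h\mu_t-\mu_t\|.$$
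The first term is uniformly small by Step 1. The second tends to $0$ with $h$, uniformly in $t$, by compactness in $L^1$. So $V_n$ is dense.

For each open interval $O\subset[-1,1]$ with rational endpoints, the set $\{\mu:\min_t\mu_t(O)>0\}$ is open in $\mathcal C$. It is also dense, as one sees by mixing with the uniform law. The nonconstant peacocks form a nonempty open set.

By Baire's theorem, some nonconstant $\mu\in\mathcal C$ is rigid and has full support at all times. By (F1), its unique martingale is continuous and strong Markov. By Lemma 5, it is not backward deterministic. ∎

## References

1. J. M. P. Albin, A continuous non-Brownian motion martingale with Brownian motion marginal distributions, *Statist. Probab. Lett.* 78 (2008).
2. D. Aldous, Stopping times and tightness II, *Ann. Probab.* 17 (1989). Another proof: M. Pratelli, *Séminaire de Probabilités* 33 (1999), 334–338.
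3. M. Beiglböck, G. Lowther, G. Pammer, W. Schachermayer, Faking Brownian motion with continuous Markov martingales, *Finance Stoch.* 28 (2024), 259–284; arXiv:2109.12927 (section numbers refer to this version).
4. C. De Lellis, L. Székelyhidi, The Euler equations as a differential inclusion, *Ann. of Math.* 170 (2009).
5. E. Ercan, Vector balancing in convex order, arXiv:2609.38228.
6. K. Hamza, F. Klebaner, A family of non-Gaussian martingales with Gaussian marginals, *J. Appl. Math. Stoch. Anal.* (2007).
7. D. Hobson, The maximum maximum of a martingale, *Séminaire de Probabilités* 32 (1998).
8. D. Hobson, Fake exponential Brownian motion, *Statist. Probab. Lett.* 83 (2013).
9. J. Jacod, A. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
10. G. Lowther, Fitting martingales to given marginals, arXiv:0808.2319.
11. G. Lowther, Limits of one-dimensional diffusions, *Ann. Probab.* 37 (2009).
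12. D. Madan, M. Yor, Making Markov martingales meet marginals: with explicit constructions, *Bernoulli* 8 (2002).
13. M. Nutz, R. Wang, Z. Zhang, Martingale transports and Monge maps, *Ann. Appl. Probab.* 34 (2024), 5556–5577.
14. K. Oleszkiewicz, On fake Brownian motions, *Statist. Probab. Lett.* 78 (2008).
15. G. Pammer, B. Robinson, W. Schachermayer, A regularized Kellerer theorem in arbitrary dimension, arXiv:2210.13847.
16. D. Trevisan, Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients, *Electron. J. Probab.* 21 (2016).
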